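# Levinson's theorem for quasi-one-dimensional lattice operators with arbitrary thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Levinson's theorem for decaying perturbations of every finite-range periodic matrix operator without flat bands, on the line or the half-line. Thresholds may be embedded, may coincide, and may have any order. If $P$ is the largest order, the perturbation needs only a finite moment of order $P-1$. Each threshold resonance contributes an explicit rational weight. At parabolic thresholds we also compute the limit of the scattering matrix on all opening and closing channels.

## 1. Known results and what is new

Let $\Delta_{\rm Neu}$ be the Neumann adjacency operator on $\ell^2(\mathbb N)$. Its hopping is $\sqrt2$ between $0$ and $1$, and $1$ elsewhere. Austen, Parra, Rennie and Richard [1, Thm 5.2] consider $H'=\Delta_{\rm Neu}\otimes1+1\otimes A^\theta$, where $A^\theta$ is the adjacency matrix of an $N$-cycle with flux $\theta\in(0,\pi)$. For $H=H'+V$, with $V$ diagonal and supported on the layer $n=0$, they prove
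$$\#\sigma_{\rm p}(H)=N-\tfrac12\#\{\text{thresholds with }\mathfrak s_{jj}=1\}+\operatorname{Var}(\det S).\tag{1}$$
Here $\mathfrak s_{jj}$ is the limit of the scattering matrix on the channel that opens or closes. The term $\operatorname{Var}$ is the clockwise change of argument divided by $2\pi$, summed over the intervals between thresholds.

The strongest related results I know are the following.

- Nguyen, Parra and Richard [2] treat all $\theta$ for the same one-layer perturbations. They include double thresholds, and an "intricate case" with threshold values $\pm i$ and an extra correction $\frac12$.
- Ballesteros, Franco Córdova, Naumkin and Schulz-Baldes [3] allow matrix potentials with a finite first moment. Their free operator is the plain Laplacian, so there are no embedded thresholds. See [4, Thm 5.10] for scalar Jacobi operators.
- Corrections other than $\frac12$ are known at a single higher-order threshold. They occur for fourth-order differential operators [5], and for emitter and separable-potential models with power-law dispersion [6, 7].

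This paper adds three things.

1. Theorem 1 holds for every finite-range periodic background without flat bands and every configuration of thresholds, with no genericity assumption. The corrections are expressed through solutions of $H\psi=\tau\psi$.
2. The perturbation may have infinite support. In the model of [1, 2] a first moment suffices. Finiteness of the point spectrum, including embedded eigenvalues, is part of the conclusion. For even $P$ the moment exponent cannot be lowered.
3. Theorem 2 determines the scattering matrix on the threshold channels at any parabolic threshold. The values $\pm1,\pm i$ of [1, 2] belong to a continuum of possible values.

The proof uses the classical perturbation determinant, as in [4, 5], and does not construct a $C^*$-algebra as in [1, 2]. The main new step is a single rescaling of the Birman–Schwinger operator, whose limit is invertible by a positivity argument. It replaces the iterated inversion scheme of Jensen and Nenciu [8].

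## 2. Results

Inner products are antilinear in the first argument. We put $\langle n\rangle=1+|n|$, and $\chi$ denotes an indicator function. "Tempered" means polynomially bounded. Eigenvalues are counted with multiplicity.

### The operators

On $\ell^2(\mathbb Z;\mathbb C^N)$ let $(H_0\psi)(n)=\sum_mh_m\psi(n+m)$, a finite sum with $h_{-m}=h_m^*$. Its symbol is $h(k)=\sum_m h_me^{imk}$. We assume there is no flat band: $\det(h(\cdot)-\lambda)\not\equiv0$ for every real $\lambda$.

By Rellich's theorem [9, Ch. II, §6], near each real $k$ the matrix $h$ has analytic eigenvalues and an analytic orthonormal eigenbasis. Fix $\tau\in\mathbb R$. Let $(E_j,\varphi_j)$, $j\in J$, be the finitely many local eigenvalue–eigenvector branches with $E_j(k_j)=\tau$ at a point $k_j\in\mathbb R/2\pi\mathbb Z$. The $k_j$ need not be distinct. Choose real analytic coordinates $k=k_j(s)$, $|s|\le s_0$, with $k_j(0)=k_j$, $k_j'>0$ and
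$$E_j(k_j(s))=\tau+\sigma_js^{p_j},\qquad\sigma_j=\pm1 .$$
We call $\tau$ a *threshold* if some $p_j\ge2$. The set $\mathcal T$ of thresholds is finite. Let $P\ge2$ be the largest $p_j$ that occurs at any energy.

Let $\Lambda=\mathbb Z$ or $\mathbb N$. An operator $H=\chi_\Lambda H_0\chi_\Lambda+V$ on $\ell^2(\Lambda;\mathbb C^N)$ is *admissible* if $V=V^*$, if $V(n,m)=0$ for large $|n-m|$, and if
$$\sum_{n,m}\langle n\rangle^{P-1}\|V(n,m)\|<\infty.\tag{2}$$
Periodic backgrounds are included by enlarging the cell. Several different leads attached to a finite graph are included by taking $h$ block diagonal.

### Resonances and their weights

Expand the Bloch waves:
$$e_j(n,s)=k_j'(s)^{1/2}e^{ik_j(s)n}\varphi_j(k_j(s))=\sum_{l\ge0}s^le_{j,l}(n).$$
A *mode* is a pair $\alpha=(j,l)$ with $0\le l<p_j$. Put
$$l_\alpha=l,\qquad\sigma_\alpha=\sigma_j,\qquad\alpha^*=(j,p_j-1-l),\qquad w_\alpha=1-\frac{2l+1}{p_j}=-w_{\alpha^*}.$$
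Each $e_\alpha$ solves $H_0e=\tau e$. It is $e^{ik_jn}$ times a polynomial of degree $l$ whose leading coefficient is a nonzero multiple of $\varphi_j(k_j)$. Hence the $e_\alpha$ are linearly independent.

The *amplitude* of the mode $\alpha$ in a sequence $\psi$ is the Wronskian
$$c_\alpha(\psi;n)=i\sigma_\alpha\langle e_{\alpha^*},[H_0,\chi_{>n}]\psi\rangle .$$
It involves only values of $\psi$ near $n$. Sequences on $\mathbb N$ are extended by zero. We write $c^\pm_\alpha(\psi)$ for the limits as $n\to\pm\infty$, when they exist. For $-1<w\le1$ define
$$\mathcal R_w=\{\psi\text{ tempered}:\ H\psi=\tau\psi,\ \ c_\alpha^\pm(\psi)=0\text{ whenever }w_\alpha<w\},$$
$$\varrho_H(\tau)=\int_0^1\dim(\mathcal R_w/\mathcal R_1)\,dw,\qquad\nu_H(\tau)=\dim\mathcal R_1+\varrho_H(\tau).$$
Thus a resonance whose leading mode is $(j,l)$ is counted with weight $1-(2l+1)/p_j$. Off $\mathcal T$ we have $\varrho_H=0$.

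**Theorem 1.** Let $H,H'$ be admissible, with the same $h$ and $\Lambda$.

(a) The spaces $\mathcal R_w$ are finite-dimensional, and $\mathcal R_1=\ker(H-\tau)$. The operator $H$ has finitely many eigenvalues and no singular continuous spectrum.

(b) Let $\mathcal D(z)=\det\big(1+(H-H')(H'-z)^{-1}\big)$. For each $\tau\in\mathbb R$ there is $C_\tau\ne0$ such that
$$\mathcal D(\tau+t)=C_\tau\,t^{\nu_H(\tau)-\nu_{H'}(\tau)}(1+o(1))$$
as $t\to0$, uniformly in $0<\arg t<\pi$.

(c) Let $S(\lambda)$ be the scattering matrix of $(H,H')$. Then $\det S$ is continuous off $\mathcal T$ and has one-sided limits on $\mathcal T$. Moreover
$$\boxed{\ \#\sigma_{\rm p}(H)-\#\sigma_{\rm p}(H')=\operatorname{Var}(\det S)-\sum_{\tau\in\mathcal T}\big(\varrho_H(\tau)-\varrho_{H'}(\tau)\big).\ }\tag{3}$$

### The scattering matrix at thresholds

For small real $t\neq0$, the channels at energy $\tau+t$ are the waves $e_j(\cdot,s)$ with $s$ real and $\sigma_js^{p_j}=t$. Each is outgoing at the end of $\mathbb Z$ given by the sign of $\sigma_js^{p_j-1}$, and incoming at the other end.

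For $\Lambda=\mathbb Z$, let $\mathsf S_H$ be the scattering matrix of $(H,H_0)$. For $\Lambda=\mathbb N$, put
$$\tilde H=(\chi_{<0}H_0\chi_{<0})\oplus H.$$
This operator is admissible on $\mathbb Z$ and has no transmission. Let $\mathsf S_H$ be the block of $\mathsf S_{\tilde H}$ describing reflection at the end $+\infty$. By the chain rule for wave operators, $S$ is unitarily equivalent to $\mathsf S_{H'}^{-1}\mathsf S_H$ in both cases.

Call $\tau$ *parabolic* if all $p_j\le2$ at $\tau$. In that case put $J_2=\{j:p_j=2\}$ and
$$\mathcal E=\mathbb C^{J_2\times\{\text{ends of }\Lambda\}}=\mathcal E_{\rm op}\oplus\mathcal E_{\rm cl}.$$
The two summands correspond to $\sigma_j=1$ (opening) and $\sigma_j=-1$ (closing). We label both incoming and outgoing threshold channels by $j$ and by their end.

**Theorem 2.** The matrix $\mathsf S_H$ is continuous off $\mathcal T$ and has one-sided limits at every threshold.

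Let $\tau$ be parabolic. Then $\mathcal R_{1/2}$ consists of the solutions of $H\psi=\tau\psi$ satisfying
$$\psi(n)=\sum_{j\in J_2}c_j^\pm e_{j,0}(n)+o(1)$$
at each end $\pm\infty$ of $\Lambda$. Let $\mathcal A\subset\mathcal E$ be the space of their coefficient vectors, and let $n_\tau=\dim\mathcal A$. Then $\varrho_H(\tau)=n_\tau/2$.

Let $C_{\rm op},C_{\rm cl}$ be the compressions to $\mathcal E_{\rm op},\mathcal E_{\rm cl}$ of the orthogonal projection onto $\mathcal A$. Then $\mathsf S_H(\tau+0)=\mathsf S_1\oplus\mathsf S_{\rm op}$ and $\mathsf S_H(\tau-0)=\mathsf S_1\oplus\mathsf S_{\rm cl}$. Here $\mathsf S_1$ acts on the channels with $p_j=1$, and
$$\mathsf S_{\rm op}=\Phi(C_{\rm op}),\qquad\mathsf S_{\rm cl}=\Phi(C_{\rm cl})^{-1},\qquad\Phi(x)=\frac{x+i(1-x)}{x-i(1-x)}.\tag{4}$$
Consequently
$$n_\tau=\dim\ker(\mathsf S_{\rm op}-1)+\dim\ker(\mathsf S_{\rm cl}-1)+\#\{\text{non-real eigenvalues of }\mathsf S_{\rm op}\}.\tag{5}$$

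**Corollary 3.** Let $A$ be any Hermitian $N\times N$ matrix and let $H'=\Delta_{\rm Neu}\otimes1+1\otimes A$. Let $H=H'+V$, where $V$ is self-adjoint and banded with $\sum\langle n\rangle\|V(n,m)\|<\infty$. Then
$$\#\sigma_{\rm p}(H)=N-\tfrac12\sum_{\tau\in\mathcal T}n_\tau+\operatorname{Var}(\det S),$$
where $n_\tau$ is read from the threshold limits of $S$ by (5).

*Proof.* Here $h(k)=2\cos k+A$ and $P=2$. For $n\ge1$ the generalized eigenfunctions of $H'$ are $\cos(kn)\varphi$, with $\varphi$ an eigenvector of $A$. So $H'$ has no eigenvalues and $\mathsf S_{H'}=1$. Each of its $2N$ band edges carries one resonance, so $\sum_\tau\varrho_{H'}(\tau)=N$. Now apply Theorems 1 and 2. ∎

This contains (1) and the Levinson formulas of [2]. The extra $\frac12$ in [2] comes from the last term of (5).

### Examples

**A continuum of threshold values.** In Corollary 3 take $A=\operatorname{diag}(2,-2)$ and $\tau=0$. Let $V$ be supported at $n=0$, where it is the projection onto $(\sqrt{1-\beta},-\sqrt\beta)$, with $0\le\beta\le1$. Bounded solutions equal $((-1)^nc_1,c_2)$ for $n\ge1$. The equations at $n=1$ and $n=0$ give $\psi(0)=c/\sqrt2$ and $V\psi=0$. Thus $\mathcal A=\mathbb C(\sqrt\beta,\sqrt{1-\beta})$ and $\mathsf S_{\rm op}=-\mathsf S_{\rm cl}=\Phi(\beta)$. As $\beta$ varies, this sweeps out the upper unit semicircle.

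**Corrections that are not half-integers.** Take $P$ even, $h(k)=(2-2\cos k)^{P/2}$, $H'=H_0$, and a nonzero potential supported at $n=0$. There is exactly one eigenvalue. By (7) below, a resonance satisfies $\psi(0)=0$, so the resonances of $H$ are those of $H_0$ that vanish at $0$. Hence $\varrho_{H_0}-\varrho_H$ equals $1-1/P$ at the lower band edge and $\frac12$ at the upper one. Formula (3) gives $\operatorname{Var}(\det S)=\frac1P-\frac12$.

**Sharpness of (2) for even $P$.** With the same $h$, take $V(n,n)=-K\langle n\rangle^{-P}$. All moments of order less than $P-1$ are finite. Fix $0\ne\phi\in C_c^\infty(1,2)$. For large $R$, the quadratic form of $H$ on $\phi(n/R)$ is at most $(C-cK)R^{1-P}$, with $c>0$. Taking $K$ large and $R=4^m$ gives infinitely many negative eigenvalues.

## 3. Solutions at a real energy

In Sections 3–5 we take $\Lambda=\mathbb Z$ and fix $\tau\in\mathbb R$. About $P$ we use only (2) and $P\ge\max(2,\max_jp_j)$. Put $R_0(z)=(H_0-z)^{-1}$ and
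$$\mathcal W=\{w_\alpha\}\cup\{0\},\qquad a_j(w)=\frac{p_j(1+w)-1}2,\qquad a(w)=\frac{P(1+w)-1}2 .$$
Then $a_j\le a$ on $[-1,1]$, and $a(w)+a(-w)=P-1$. For $\alpha=(j,l)$ we have $l_\alpha=a_j(-w_\alpha)$ and $l_{\alpha^*}=a_j(w_\alpha)$.

Let $\ell^1_\gamma$ have norm $\sum\langle n\rangle^\gamma|f(n)|$. Whenever the sums converge, put
$$f_j(s)=\langle e_j(\cdot,\bar s),f\rangle,\qquad\mu_\alpha(f)=\langle e_{\alpha^*},f\rangle .$$
So $\mu_\alpha(f)$ is the Taylor coefficient of $f_j$ of degree $a_j(w_\alpha)$.

### Variation of constants

Choose $\eta>0$ so that $\det(h(k)-\tau)$ has only real zeros in $|\operatorname{Im}k|\le\eta$. For $z$ near $\tau$ set
$$\Gamma_z^\pm(n)=\frac1{2\pi}\int_{\pm i\eta}^{2\pi\pm i\eta}e^{ikn}(h(k)-z)^{-1}dk=O(e^{\mp\eta n}).$$
These kernels are analytic in $z$ and are fundamental solutions of $H_0-z$. Write $\Gamma^\pm=\Gamma_\tau^\pm$. The residue theorem gives
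$$\Gamma^-(n-m)-\Gamma^+(n-m)=i\sum_j\operatorname*{Res}_{s=0}\frac{e_j(n,s)e_j(m,\bar s)^*}{\sigma_js^{p_j}}=i\sum_\alpha\sigma_\alpha e_\alpha(n)e_{\alpha^*}(m)^*.\tag{6}$$
In particular both kernels are tempered. Let $\Gamma^\circ$ equal $\Gamma^+$ on $n\ge0$ and $\Gamma^-$ on $n<0$. It decays exponentially.

Let $\psi$ be tempered and $f=(H_0-\tau)\psi$. Then
$$c_\alpha(\psi;n)-c_\alpha(\psi;n-1)=i\sigma_\alpha\langle e_{\alpha^*}(n),f(n)\rangle,\tag{7}$$
$$\psi(n)=\sum_\alpha c_\alpha(\psi;n)e_\alpha(n)+(\Gamma^\circ*f)(n).\tag{8}$$
Identity (7) follows from $(H_0-\tau)e_{\alpha^*}=0$. For (8), put $g=[H_0,\chi_{>n}]\psi$. Then
$$\chi_{>n}\psi=\Gamma^-*(\chi_{>n}f+g),\qquad\chi_{\le n}\psi=\Gamma^+*(\chi_{\le n}f-g),$$
with absolutely convergent sums. Add these at the site $n$ and use (6).

By (7), (8) and linear independence, $c_\alpha(e_\beta;n)=\delta_{\alpha\beta}$, and the modes span the tempered solutions of $H_0\psi=\tau\psi$. Also $c_\alpha^+-c_\alpha^-=i\sigma_\alpha\mu_\alpha(f)$ whenever $f\in\ell^1_{a_j(w_\alpha)}$.

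Given a set $\mathcal B$ of modes, call $\gamma\in\mathbb R$ *allowed* if
$$l_\alpha\le\gamma\quad(\alpha\notin\mathcal B),\qquad l_{\alpha^*}\le P-1-\gamma\quad(\alpha\in\mathcal B).$$
Suppose $c_\alpha^\pm(\psi)=0$ for $\alpha\in\mathcal B$. Sum (7) from the nearer end if $\alpha\in\mathcal B$, and from $0$ otherwise. Then (8) gives
$$|\psi(n)|\le\sum_{\alpha\notin\mathcal B}|c_\alpha(\psi;0)|\,|e_\alpha(n)|+\sum_m\kappa(n,m)|f(m)|,\qquad\kappa(n,m)\le C_\gamma\langle n\rangle^\gamma\langle m\rangle^{P-1-\gamma},\tag{9}$$
with one kernel $\kappa$ that satisfies this bound for every allowed $\gamma$. Indeed, $\Gamma^\circ$ contributes $Ce^{-\eta|n-m|}$. The mode $\alpha$ contributes $C\langle n\rangle^{l_\alpha}\langle m\rangle^{l_{\alpha^*}}$, restricted to $|m|\ge|n|$ if $\alpha\in\mathcal B$ and to $|m|\le|n|$ otherwise. Finally, $l_\alpha+l_{\alpha^*}\le P-1$.

**Lemma 4.** The tempered solutions of $H\psi=\tau\psi$ form a finite-dimensional space. If $w\in\mathcal W$ and $\psi\in\mathcal R_w$, then $\psi=O(\langle n\rangle^{a(-w)})$. Hence $V\psi\in\ell^1_{a(w)}$, and $c_\alpha^\pm(\psi)$ exists for $w_\alpha\le w$. Finally, $\mathcal R_1=\ker(H-\tau)$, and its elements decay faster than any power.

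*Proof.* Let $\gamma<\gamma'$ be allowed for $\mathcal B$. Let $\psi=O(\langle n\rangle^{\gamma'})$ be a solution with $c_\alpha^\pm=0$ on $\mathcal B$. Put $\omega(n)=\langle n\rangle^\gamma+\varepsilon\langle n\rangle^{\gamma'}$. Then $\kappa(n,m)\omega(m)\le C\omega(n)\langle m\rangle^{P-1}$, uniformly in $\varepsilon>0$.

Insert $f=-V\psi$ in (9). Since $V$ is banded and satisfies (2), there are $R,C$ independent of $\psi$ and $\varepsilon$ with
$$\|\psi/\omega\|_\infty\le C\max_{|n|\le R}|\psi(n)|+\tfrac12\|\psi/\omega\|_\infty .$$
Letting $\varepsilon\to0$ gives $|\psi(n)|\le2C\langle n\rangle^\gamma\max_{|m|\le R}|\psi(m)|$.

Apply this with $\mathcal B=\{\alpha:w_\alpha<w\}$ for increasing $w$.

- For $w=\min\mathcal W$, every $\gamma\ge a(-w)$ is allowed. This bounds all tempered solutions. With $\gamma'=\gamma+1$ fixed, it also shows that they are determined by their values on one finite interval.
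- If $w\in\mathcal W$ has predecessor $w'$, then both $a(-w)$ and $a(-w')$ are allowed.
- For $w=1$, every $\gamma\le a(-\max\mathcal W)$ is allowed.

It remains to show that an $\ell^2$ solution $\psi$ lies in $\mathcal R_1$. Suppose $\psi\in\mathcal R_w$ and $\alpha=(j,l)$ has weight $w$. Then $F=(H_0-\tau)\chi_{>0}\psi$ lies in $\ell^1_{a(w)}$, and $c^+_\alpha=i\sigma_\alpha\mu_\alpha(F)$ by (7). The function $F_j$ is of class $C^{l_{\alpha^*}}$. By Plancherel it is $s^{p_j}$ times an $L^2$ function. Its Taylor coefficients up to degree $l_{\alpha^*}<p_j$ therefore vanish, so $c_\alpha^+=0$. Likewise $c_\alpha^-=0$. Induction on $w$ finishes the proof. ∎

## 4. The free resolvent

For $w\in\mathcal W$ define the Banach space
$$X_w=\{f\in\ell^1_{a(\max(w,0))}:\ \mu_\alpha(f)=0\text{ whenever }w_\alpha<w\}.$$
It is closed and of finite codimension in a weighted $\ell^1$ space, so its finitely supported elements are dense in it.

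For $f\in X_w$, the Taylor coefficients of $f_j$ of degree less than $a_j(w)$ vanish. If $a_j(w)$ is an integer, there is a mode $\alpha=(j,l)$ of weight $w$, and we put $f_j^{[w]}=\mu_\alpha(f)$. Otherwise we put $f_j^{[w]}=0$.

For $w\ge0$ and $f\in X_w$, let $L_wf$ be the unique tempered solution of $(H_0-\tau)\psi=f$ with
$$c_\alpha^++c_\alpha^-=0\quad(w_\alpha\le w),\qquad c_\alpha(\psi;0)=0\quad(w_\alpha>w).$$
It is obtained by adding modes to $\Gamma^-*\chi_{>0}f+\Gamma^+*\chi_{\le0}f$. It has $c^\pm_\alpha=0$ for $w_\alpha<w$. So (7) and (9) give $|L_wf(n)|\le C\langle n\rangle^{a(-w)}\|f\|_{X_w}$.

From now on $t\to0$ means convergence in the open upper half-plane, with no restriction on direction. Powers use $0<\arg t<\pi$.

**Lemma 5.** Let $w,w'\in\mathcal W$, $\delta=(w+w')/2$, $f\in X_w$ and $g\in X_{w'}$. Then
$$\langle g,R_0(\tau+t)f\rangle=r(g,f)+t^\delta\big(b(g,f)+o(1)\big),\tag{10}$$
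where
$$t^\delta b(g,f)=\sum_j\overline{g_j^{[w']}}f_j^{[w]}\,\frac{i}{2\sigma_jp_j}\sum_{\sigma_js^{p_j}=t}\operatorname{sgn}(\operatorname{Im}s)\,s^{p_j\delta}.\tag{11}$$
If $\delta<0$, then $r=0$. If $\delta\ge0$, then $r(g,f)=\langle g,L_wf\rangle$ when $w\ge0$, and $r(g,f)=\langle L_{w'}g,f\rangle$ when $w'\ge0$.

In each nonzero term of (11) the exponent $p_j\delta$ is an integer.

*Proof. Step 1: regularity.* Fix $j$, and in this proof write $a=a_j(w)>-\frac12$. We claim:

(i) $f_j(s)=f_j^{[w]}s^a+o(|s|^a)$ as $s\to0$ in $\mathbb R$.

(ii) The functions $u\mapsto\varepsilon^{-a}f_j(\varepsilon u)$ are bounded in $C^{1/2}$ on $\frac12\le|u|\le2$ as $\varepsilon\to0$.

(iii) If $a\notin\mathbb Z$, then $f_j(s)/|s|^a$ is integrable for $ds/|s|$. If $a\in\mathbb Z$, the odd part of $f_j(s)/s^a$ is.

If $a<\frac12$, all three are immediate. Indeed $f\in\ell^1_{1/2}$ gives $f_j\in C^{1/2}$, and $f_j(0)=0$ if $a>0$.

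If $a\ge\frac12$, we use $f\in\ell^1_a$. Put $d=\lceil a\rceil$ and $y=\langle n\rangle|s|$. Then $f_j(s)=\sum_n\langle\tilde e(n,s),f(n)\rangle$, where
$$\tilde e(n,s)=e_j(n,s)-\sum_{l<d}s^le_{j,l}(n).$$
Since $|\partial_s^le_j|\le C_l\langle n\rangle^l$ for real $s$, Taylor's formula gives
$$|\tilde e|\le C\min(y^d,y^{d-1})\le Cy^a,\qquad|s\,\partial_s\tilde e|\le\begin{cases}Cy^d,&y\le1,\\C\max(y,y^{d-1}),&y\ge1.\end{cases}$$
Dominated convergence gives (i). The inequality $[F]_{C^{1/2}}\le(2\|F\|_\infty\|F'\|_\infty)^{1/2}$, applied to each summand, gives (ii).

For $a\notin\mathbb Z$, (iii) follows by integrating the bound $\min(y^d,y^{d-1})$. For $a\in\mathbb Z$, the odd part of $\tilde e/s^a$ is $O(\langle n\rangle^a\min(y,y^{-1}))$, and (iii) follows again.

*Step 2: an expansion of the form (10) exists.* By the Fourier transform, $\langle g,R_0(\tau+t)f\rangle$ is a function analytic at $t=0$ plus $\frac1{2\pi}\sum_jI_j(t)$, where
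$$I_j(t)=\int_{-s_0}^{s_0}\frac{\phi(s)\,ds}{\sigma s^p-t},\qquad\phi=\overline{g_j}f_j,\quad p=p_j,\quad\sigma=\sigma_j .$$
Extend $\phi$ by zero. Put $\beta=a_j(w)+a_j(w')=p-1+p\delta>-1$. Write $t=\varepsilon^p\zeta$ with $|\zeta|=1$, and set $\phi_\varepsilon(u)=\varepsilon^{-\beta}\phi(\varepsilon u)$.

By (i), $|\phi_\varepsilon(u)|\le C|u|^\beta$, and $\phi_\varepsilon$ converges pointwise to $\phi_0(u)=\overline{g_j^{[w']}}f_j^{[w]}u^\beta$. By (ii), the convergence holds in $C^{1/4}$ on $\frac12\le|u|\le2$.

Let $\vartheta=0$ if $\delta<0$, let $\vartheta=1$ if $\delta>0$, and let $\vartheta=\chi_{|u|>2}$ if $\delta=0$. Then
$$I_j(t)=\int\frac{\vartheta(s/\varepsilon)\phi(s)}{\sigma s^p}\,ds+|t|^\delta\int\phi_\varepsilon(u)\Big(\frac1{\sigma u^p-\zeta}-\frac{\vartheta(u)}{\sigma u^p}\Big)du .$$
If $\delta\ne0$, the first integral is a constant. If $\delta=0$, it converges as $\varepsilon\to0$, because by (iii) the odd part of $\phi(s)/s^{p-1}$ is integrable for $ds/|s|$.

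In the second integral we may replace $\phi_\varepsilon$ by $\phi_0$, with an error $o(1)$ that is uniform in $\zeta$. Outside $\frac12\le|u|\le2$ this is dominated convergence, using $\beta>-1$ and $\delta<1$. Inside, use partial fractions and the elementary bound
$$\Big|\int_{1/2\le|u|\le2}\frac{F(u)\,du}{u-u_0}\Big|\le C\|F\|_{C^{1/4}}\qquad(|u_0|=1,\ u_0\notin\mathbb R).$$
After this replacement, undo the scaling. The second term is then analytic in $t$ and positively homogeneous of degree $\delta$. (For $\delta=0$ the subtracted integrand is odd, and drops out under symmetric integration.) So this term is a constant times $t^\delta$.

*Step 3: the coefficients.* By the uniform boundedness principle, the coefficients found in Step 2 are bounded forms on $X_{w'}\times X_w$. So are the forms $r$ and $b$ in the statement. It therefore suffices to treat finitely supported $f,g$.

Shift the Fourier contour up, shift it down, and average. With $\Gamma_z=\frac12(\Gamma_z^++\Gamma_z^-)$ this gives
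$$\langle g,R_0(\tau+t)f\rangle=\langle g,\Gamma_{\tau+t}*f\rangle+\frac i2\sum_j\sum_{\sigma_js^{p_j}=t}\operatorname{sgn}(\operatorname{Im}s)\frac{\overline{g_j(\bar s)}f_j(s)}{\sigma_jp_js^{p_j-1}}.$$
The sum equals $t^\delta(b+o(1))$. The first term equals $\langle g,\Gamma_\tau*f\rangle+O(t)$, which is $o(t^\delta)$ if $\delta<0$.

Now let $\delta\ge0$ and $w\geq0$. Since $\Gamma^\pm*f$ decays exponentially at $\pm\infty$, (7) shows that $\Gamma_\tau*f$ has $c_\alpha^++c_\alpha^-=0$ for all $\alpha$. So it differs from $L_wf$ by modes with $w_\alpha>w\ge-w'$. For these modes $\langle g,e_\alpha\rangle=\overline{\mu_{\alpha^*}(g)}=0$. This gives the first formula for $r$. The second follows in the same way, because $\Gamma_\tau(n)^*=\Gamma_\tau(-n)$. ∎

## 5. The rescaled Birman–Schwinger operator

Put $v(n)^2=e^{-|n|}+\sum_m\|V(n,m)\|$. Then $B=v^{-1}Vv^{-1}$ is bounded and self-adjoint. Let $\mathcal K=\ell^2\oplus\ell^2$, and let $U$ exchange the two summands. Define
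$$G\psi=(v\psi,\tfrac12Bv\psi),\qquad T(z)=U+GR_0(z)G^*.$$
Then $V=G^*UG$ and $G$ is Hilbert–Schmidt. Hence $\det(UT(z))=\det(1+VR_0(z))$.

By (2), the map $G^*:\mathcal K\to\ell^1_{a(0)}$ is compact, and $G$ extends injectively to sequences that are $O(\langle n\rangle^{a(0)})$. The range of $G^*$ contains all finitely supported sequences.

For $\psi\in\bigcup_{w>0}\mathcal R_w$ put $x_\psi=-UG\psi$. Then
$$G^*x_\psi=(H_0-\tau)\psi,\qquad\langle y,Ux_\psi\rangle=-\langle G^*y,\psi\rangle.\tag{12}$$
We decompose $\mathcal K$ into a direct sum, not necessarily orthogonal, of spaces $\mathcal K_w$ with $w\in\mathcal W\cup\{1\}$.

- For $w<0$, $\mathcal K_w$ is spanned by vectors $x_\alpha$ with $w_\alpha=w$. They are chosen so that $G^*x_\alpha$ is finitely supported and $\mu_\beta(G^*x_\alpha)=\delta_{\alpha\beta}$ for all modes $\beta$.
- For $w>0$, $\mathcal K_w$ consists of the $x_\psi$ with $\psi$ in a fixed complement of $\bigcup_{w'>w}\mathcal R_{w'}$ in $\mathcal R_w$. For $w=1$ we take all of $\mathcal R_1$.
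- $\mathcal K_0$ is a closed complement of $\bigoplus_{w>0}\mathcal K_w$ in the space
$$\{x:G^*x\in X_0\}=\{Ge_\alpha:w_\alpha>0\}^\perp.\tag{13}$$

All summands except $\mathcal K_0$ are finite-dimensional. By Lemma 4 and (7), $G^*\mathcal K_w\subset X_w$ for $w<1$.

Let $\Pi_w$ be the projections of this decomposition, and set
$$D(t)=\sum_wt^{-w/2}\Pi_w,\qquad D^\sharp(t)=\sum_wt^{-w/2}\Pi_w^*,\qquad M(t)=D^\sharp(t)\,T(\tau+t)\,D(t).$$

**Proposition 6.** As $t\to0$, $M(t)$ converges in norm to an invertible operator $M$, and $\det(UM(t))$ converges to a nonzero number.

*Proof. Step 1: matrix elements.* Let $x\in\mathcal K_w$ and $y\in\mathcal K_{w'}$. Put $f=G^*x$, $g=G^*y$, $\delta=(w+w')/2$ and $R_0=R_0(\tau+t)$. Then
$$\langle y,M(t)x\rangle=t^{-\delta}\big(\langle y,Ux\rangle+\langle g,R_0f\rangle\big).$$
First let $w,w'<1$. For $\delta\ge0$ put $q(y,x)=\langle y,Ux\rangle+r(g,f)$. By Lemma 5, $q(y,x)=\overline{q(x,y)}$.

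If $w>0$ and $x=x_\psi$, then $q(y,x)=-\langle g,\psi-L_wf\rangle$ by (12). The sequence $\psi-L_wf$ is a combination of modes of weight at least $w$. Modes of weight greater than $-w'$ pair to zero with $g$. Hence $q=0$ if $\delta>0$, and
$$q(y,x_\psi)=-\sum_{w_\alpha=w}\tfrac12\big(c_\alpha^+(\psi)+c_\alpha^-(\psi)\big)\,\overline{\mu_{\alpha^*}(g)}\qquad(w'=-w<0).\tag{14}$$
Lemma 5 now gives
$$\langle y,M(t)x\rangle\to\begin{cases}b(g,f)+q(y,x),&\delta=0,\\ b(g,f),&\delta\ne0.\end{cases}\tag{15}$$

Next let $w=1$ and $x=x_\psi$. Then $R_0f=\psi+tR_0\psi$, so $\langle y,Tx\rangle=t\langle g,R_0\psi\rangle$. Also $\psi\in X_{w_-}$, where $w_-=\min\mathcal W=-\max\mathcal W>-1$.

If $w'<1$, then $w'+w_-\le0$, and Lemma 5 gives $\langle y,M(t)x\rangle=O(|t|^{(1+w_-)/2})\to0$. The case $w<1=w'$ is symmetric. If $w=w'=1$ and $y=x_{\psi'}$, then
$$\langle y,M(t)x\rangle=\langle\psi',\psi\rangle+t\langle\psi',R_0\psi\rangle\to\langle\psi',\psi\rangle.\tag{16}$$

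*Step 2: convergence of the operator and of its determinant.* We work along an arbitrary sequence $t\to0$, so that the uniform boundedness principle applies. The blocks with $w,w'\ne0$ are finite matrices, and they converge by Step 1.

Fix $x\in\mathcal K_w$ with $w\ne0$, and let $y$ range over $\mathcal K_0$. If $w<0$, the term $t^{-w/2}Ux$ tends to zero in norm. If $w>0$, (12) expresses $\langle y,Ux\rangle$ through $G^*y$. What remains in both cases is a pointwise convergent sequence of bounded functionals on $X_0$, evaluated at $G^*y$. Since $G^*$ is compact, the convergence is uniform for $\|y\|\le1$. So these blocks converge in norm, and the transposed blocks do too.

For the block $w=w'=0$, fix a bounded projection $\pi:\ell^1_{a(0)}\to X_0$. Let $K_t(n,m)$ be the matrix of the form $\langle\pi g,R_0\pi f\rangle$. By Lemma 5 it converges entrywise and is bounded by $C\langle n\rangle^{a(0)}\langle m\rangle^{a(0)}$. By (2) and dominated convergence, the trace class operator $GK_tG^*$ converges in Hilbert–Schmidt norm. For the same reason
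$$\operatorname{tr}(UGK_tG^*)=\sum_{n,m}\operatorname{tr}\big(V(n,m)K_t(m,n)\big)$$
converges.

The operator $M(t)-U-GK_tG^*$ has bounded rank and converges in norm. Hence $UM(t)-1$ converges in Hilbert–Schmidt norm, and its trace converges. Now
$$\det(UM(t))={\det}_2(UM(t))\,e^{\operatorname{tr}(UM(t)-1)}.$$
The regularized determinant $\det_2$ is continuous in Hilbert–Schmidt norm and vanishes exactly on non-invertible operators [10, Ch. 1]. Since $M-U$ is compact, it remains only to prove that $M$ is injective.

*Step 3: positivity.* Let $Mx=0$. Write $x=\sum x_w$ and $f_w=G^*x_w$, and write $x_w=x_{\psi_w}$ for $w>0$.

Take $t=i\varepsilon$. Then $D(t)^*=\Theta D^\sharp(t)$, where $\Theta=\sum e^{i\pi w/2}\Pi_w^*$. Hence
$$\langle D(t)x,T(\tau+t)D(t)x\rangle=\langle x,\Theta M(t)x\rangle\to0 .$$
Put $F=\sum t^{-w/2}f_w$. The imaginary part of the left side is $\operatorname{Im}\langle F,R_0F\rangle$. For each $j$, with $p=p_j$, it is at least
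$$\frac1{2\pi}\int_{-s_0}^{s_0}\frac{\varepsilon|F_j(s)|^2}{s^{2p}+\varepsilon^2}\,ds=\frac1{2\pi}\int_{|u|<s_0\varepsilon^{-1/p}}\Big|\sum_we^{-i\pi w/4}\varepsilon^{-a_j(w)/p}(f_w)_j(\varepsilon^{1/p}u)\Big|^2\frac{du}{u^{2p}+1}.$$
The term $w=1$ tends to zero pointwise, because $(f_1)_j(s)=O(s^p)$. By property (i) in the proof of Lemma 5, the rest of the sum tends to the polynomial
$$\sum_{w<1}e^{-i\pi w/4}(f_w)_j^{[w]}u^{a_j(w)}.$$
By Fatou's lemma this polynomial is zero. Its exponents are distinct, so
$$\mu_\alpha(f_{w_\alpha})=0\quad\text{for every mode }\alpha.\tag{17}$$

*Step 4: injectivity.* By (17), $x_w=0$ for $w<0$, and all terms $b(\cdot,f_w)$ in (15) vanish. We now test $Mx=0$ against each summand.

Testing against $\mathcal K_1$ gives $x_1=0$, by (16).

For $0<w<1$, test against $\mathcal K_{-w}$. By (14), $c_\alpha^+(\psi_w)+c_\alpha^-(\psi_w)=0$ whenever $w_\alpha=w$. By (17) and (7), the difference of these two limits also vanishes. So $\psi_w\in\bigcup_{w'>w}\mathcal R_{w'}$, and therefore $x_w=0$.

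Testing against $\mathcal K_0$ shows that $Ux_0+GL_0f_0$ is orthogonal to $\mathcal K_0$. It is orthogonal to $\mathcal K_{w'}$ for $0<w'<1$, because $q=0$ when $\delta>0$. It is orthogonal to $\mathcal K_1$ by (12) and summation by parts, since eigenfunctions decay rapidly.

By (13) it follows that $Ux_0+G\psi=0$, where $\psi$ is $L_0f_0$ plus modes of positive weight. Then $(H_0-\tau)\psi=f_0=-V\psi$. By (17) and the normalization of $L_0$, we have $c_\alpha^\pm(\psi)=0$ for $w_\alpha\le0$. Hence $x_0=x_\psi\in\bigoplus_{w>0}\mathcal K_w$, which forces $x_0=0$. ∎

## 6. Proof of Theorem 1

**The determinant.** For $H_0$, the space $\mathcal R_w$ is spanned by the modes of weight at least $w$. Thus
$$\nu_{H_0}(\tau)=\sum_{w_\alpha>0}w_\alpha=-\sum_{w<0}w\dim\mathcal K_w,\qquad\nu_H(\tau)=\sum_{w>0}w\dim\mathcal K_w .$$
Taking determinants in the definition of $M(t)$ gives
$$\det(1+VR_0(\tau+t))=t^{\nu_H(\tau)-\nu_{H_0}(\tau)}\det(UM(t)).$$
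Proposition 6 proves (b) for $(H,H_0)$. Division proves it for any pair on $\mathbb Z$.

On $\mathbb N$, the pairs $(H,H')$ and $(\tilde H,\tilde H')$ have the same determinant. Each space $\mathcal R_w$ of $\tilde H$ is the direct sum of that of $H$ and a left half-line part independent of $H$. So (b) holds on $\mathbb N$. Statement (a) for $H$ also follows from (a) for $\tilde H$.

**The spectrum.** Let $\Lambda=\mathbb Z$. By (b), the determinant of $(H,H_0)$ tends to zero at every eigenvalue outside $\mathcal T$. Also by (b), it is bounded below by a multiple of a power of $|z-\tau|$ in a half-disc around any real $\tau$. So eigenvalues cannot accumulate. With Lemma 4, the point spectrum is finite.

Off $\mathcal T\cup\sigma_{\rm p}(H)$ we have $D(t)=1$. Hence $T(z)^{-1}$ extends continuously to this part of the real axis. So does $G(H-z)^{-1}G^*=U-UT(z)^{-1}U$. Since $G^*$ has dense range, there is no singular continuous spectrum. This proves (a).

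**Levinson's formula.** Let $\xi(\lambda)=\pi^{-1}\arg\mathcal D(\lambda+i0)$, using the branch in the upper half-plane that tends to $0$ at infinity. The Birman–Kreĭn formula for trace class perturbations [10, Ch. 8] states that $\det S(\lambda)=e^{-2\pi i\xi(\lambda)}$ for almost every $\lambda$.

By (b), $\xi$ is continuous off a finite set, and
$$\xi(\tau-0)-\xi(\tau+0)=\nu_H(\tau)-\nu_{H'}(\tau).$$
Off $\mathcal T$ these jumps are integers. This gives the stated continuity of $\det S$.

Outside the essential spectrum $\mathcal D$ is real, so $\xi$ is constant between its jumps there. Thus $\operatorname{Var}(\det S)$ is the sum of the increments of $\xi$ over its intervals of continuity. Since $\xi=0$ near $\pm\infty$, this sum equals $\sum_\tau(\nu_H(\tau)-\nu_{H'}(\tau))$. That is (3). ∎

## 7. Proof of Theorem 2

It suffices to treat $\Lambda=\mathbb Z$, because for $\tilde H$ all the objects in the theorem split according to the two ends.

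**Existence of limits.** For small real $t\ne0$ define
$$Z(t)x=\Big(\frac{(G^*x)_j(s)}{(p_j|s|^{p_j-1})^{1/2}}\Big)_{(j,s):\ s\in\mathbb R,\ \sigma_js^{p_j}=t}.$$
Then $(2\pi)^{-1/2}Z(t)x$ is the value of $G^*x$ at $\tau+t$ in the spectral representation of $H_0$. The stationary formula of trace class scattering theory [10, Chs. 5 and 7] therefore reads
$$\mathsf S_H(\tau+t)=1-iZ\,T(\tau+t+i0)^{-1}Z^*=1-i(ZD)\,M(t+i0)^{-1}(D^\sharp Z^*).$$
Note that $|t|^{w/2}|s|^{(p_j-1)/2}=|s|^{a_j(w)}$. By property (i) in the proof of Lemma 5, $ZD$ converges strongly as $t\to0$ from either side. Its limit vanishes on $\mathcal K_1$, where $(G^*x)_j(s)=O(s^{p_j})$.

The convergence holds in norm, by compactness of $G^*$ as in Step 2 of Proposition 6. The same argument applies to the adjoint of $D^\sharp Z^*$. Since $M(t+i0)^{-1}\to M^{-1}$, the one-sided limits of $\mathsf S_H$ exist.

A row of $\lim ZD$ with $p_j=1$ is the functional $x\mapsto(G^*\Pi_0x)_j(0)$, from either side. This proves continuity off $\mathcal T$.

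**Parabolic resonances.** Let $\tau$ be parabolic. We may take $P=2$ in Sections 3–5. If $\psi\in\mathcal R_{1/2}$, then $V\psi\in\ell^1_1$. So (7) gives $n\,c_{j,1}(\psi;n)\to0$, and (8) gives the stated asymptotics with $c_j^\pm=c_{j,0}^\pm(\psi)$.

Conversely, these asymptotics imply $c_\alpha^\pm=0$ for $w_\alpha\le0$, because $e_{\alpha^*}$ is then bounded. Hence $\mathcal A\cong\mathcal R_{1/2}/\mathcal R_1$ and $\varrho_H(\tau)=n_\tau/2$.

**The limit matrix.** By (11) and Step 1 of Proposition 6, the form of $M$ does not couple the three spaces $\mathcal K_0$, $\mathcal K_{-1/2}\oplus\mathcal K_{1/2}$ and $\mathcal K_1$. The rows of $\lim ZD$ with $p_j=2$ involve only the second of these. This gives the block structure, with the same $\mathsf S_1$ on both sides.

For $x=x_{-1/2}+x_\psi\in\mathcal K_{-1/2}\oplus\mathcal K_{1/2}$ and $j\in J_2$ put
$$y_j=\mu_{j,1}(G^*x_{-1/2}),\qquad m_j=\mu_{j,0}(G^*x_\psi)=-i\sigma_j(c_j^+-c_j^-),\qquad d_j=\tfrac12(c_j^++c_j^-).$$
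Let $\omega_j=1$ if $\sigma_j=1$, and $\omega_j=i$ if $\sigma_j=-1$. The root of $\sigma_js^2=t$ in the upper half-plane is $\omega_jt^{1/2}$. So (11), (14) and (15) give
$$\langle x',Mx\rangle=\sum_{j\in J_2}\Big(\frac{i\omega_j}2\,\overline{y_j'}\,y_j+\frac i{2\omega_j}\,\overline{m_j'}\,m_j-\overline{y_j'}\,d_j-\overline{d_j'}\,y_j\Big).$$
Let $Z_0=\lim_{t\downarrow0}ZD$. In the channel $(j,\pm\sqrt t)$ with $\sigma_j=1$, the vector $Z_0x$ has entry $(y_j\pm m_j)/\sqrt2$.

Take incoming amplitudes $u=(u_j^\pm)\in\mathcal E_{\rm op}$, so that $u_j^\pm$ belongs to $s=\mp\sqrt t$. Put $x=-\sqrt2M^{-1}Z_0^*u$. The outgoing amplitude at $\pm\infty$ is $u_j^\mp+\frac i2(y_j\pm m_j)$, and
$$\langle x',Mx\rangle=-\sum_j\Big(\overline{y_j'}(u_j^++u_j^-)-\overline{m_j'}(u_j^+-u_j^-)\Big)\quad\text{for all }x'.$$
Varying $y'$ gives $\frac{i\omega_j}2y_j=d_j-u_j^+-u_j^-$. The outgoing amplitudes are therefore $c_j^\pm-u_j^\pm$. Substituting for $y_j$ and varying $\psi'$ gives
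$$\sum_{j,\pm}\omega_j^{-1}\,\overline{c_j'^{\pm}}\,c_j^\pm=2\sum_{j,\pm}\overline{c_j'^{\pm}}\,u_j^\pm\qquad\text{for all }c'\in\mathcal A .$$

Let $\mathsf Q$ and $\mathsf P$ be the orthogonal projections onto $\mathcal A$ and $\mathcal E_{\rm op}$. Put $Y=\mathsf Q\mathsf P|_{\mathcal A}$. The last equation says $(Y-i(1-Y))c=2\mathsf Qu$, and the outgoing vector is $\mathsf Pc-u$. For any continuous $F$ on $[0,1]$ we have $\mathsf PF(Y)\mathsf Qu=C_{\rm op}F(C_{\rm op})u$, as one checks on polynomials. Hence
$$\mathsf S_{\rm op}=\frac{2C_{\rm op}}{C_{\rm op}-i(1-C_{\rm op})}-1=\Phi(C_{\rm op}).$$

Now replace $(H,H_0,\tau)$ by $(-H,-H_0,-\tau)$. This keeps $\mathcal A$, reverses every $\sigma_j$, exchanges incoming and outgoing channels, and inverts the scattering matrix. The formula for $\mathsf S_{\rm cl}$ follows, which completes (4).

Finally, $Y$ has $n_\tau$ eigenvalues, all in $[0,1]$. The nonzero eigenvalues of $C_{\rm op}$ are those of $Y$, and the nonzero eigenvalues of $C_{\rm cl}$ are those of $1-Y$, with multiplicity. Since $\Phi(0)=-1$, $\Phi(1)=1$, and $\Phi$ is non-real on $(0,1)$, formula (5) follows. ∎
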